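\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title{Surfaces of Picard number one with $K^2<\frac{24}{5}\chi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a surface of general type with Picard number one and $K^2\le(\frac{24}{5}-\varepsilon)\chi$ is a double cover, provided $K^2$ is large in terms of $\varepsilon$. Triple planes show that $24/5$ is optimal. We deduce a classification of the surfaces of Picard number one below and near the Severi line, and the sharp Noether inequality for them, up to finitely many families. With no assumption on the Picard number, a minimal surface with $K^2\le\frac{22}{5}\chi$ is a double cover unless it contains a curve of bounded canonical degree.

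\medskip
\noindent\textbf{Keywords:} surfaces of general type, involutions, correspondences, geography.

\noindent{\em 2020 Mathematics Subject Classification:} 14J29
\end{abstract}
\maketitle

\section{Introduction}

A minimal surface of general type below the Castelnuovo line $K^2=3p_g-7$ is a double cover of a ruled surface (\cite{be}). The classification near the Noether line rests on this involution, from Horikawa's work \cite{ho} to the description by Mart\'i S\'anchez \cite{ma} of the surfaces with $K^2=2\chi-2$. One would like to know how far small invariants continue to force such a structure.

Reid \cite{re} conjectured that the region $K^2<4\chi$ is governed by pencils of small genus; for hyperelliptic surfaces see Xiao \cite{xi}. This principle stops at the Severi line $K^2=4\chi$. Indeed, the slopes $K^2/\chi$ of double planes tend to $4$, while very general double planes have Picard number one and the least genus of their curves is unbounded. For surfaces of maximal Albanese dimension one can go further: Lu and Zuo \cite{lz} find an involution when $K^2<\frac92\chi$, and Du and Ling \cite{dl} prove $K^2\ge6\chi$ when the Albanese map is birational. These results depend on Pardini's \'etale covering trick \cite{pa}, which is not available for regular surfaces.

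Here we construct involutions beyond the Severi line with no assumption on the irregularity. Our results are the following.

\begin{itemize}
\item {\it Theorem \ref{main}}: For every $\varepsilon>0$ there is $N$ such that every surface of general type with Picard number one and
$$N\le K^2\le\Big(\frac{24}{5}-\varepsilon\Big)\chi$$
has an involution whose fixed curve $R$ satisfies $KR>K^2/2$.

\item {\it Theorem \ref{general}}: There is $N$ such that every minimal surface of general type with $K^2\le\frac{22}{5}\chi$ either contains a curve $C$ with $KC\le N$, or has an involution with $KR>K^2/2$.

\item {\it Theorem \ref{class}}: A surface of general type with Picard number one, $K^2\gg0$ and $K^2<4\chi+\sqrt{2K^2}-28$ is a double cover of the plane, of the quadric cone, of a (possibly nodal) K3 surface or of an abelian surface. In particular, for Picard number one and $K^2\gg0$,
$$K^2\ge4\chi-3\sqrt{2K^2}-8,$$
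with equality exactly for double planes.
\end{itemize}

The first statement is false for $\varepsilon=0$ (Example \ref{triple}). We expect that in the second statement the curve can be replaced by a pencil of bounded genus and $22/5$ by $24/5$, but we do not prove this. We do not compute the constants $N$.

In this range the canonical map does not see the involution: it embeds most double covers of K3 surfaces. We use instead that $K^2<\frac{24}5\chi$ means $c_2-K^2>K^2/2$. Bogomolov's inequality, applied to the kernel of a jet map, turns this excess into a self-correspondence with a large fixed curve. We then show that the iterates of the correspondence form a finite equivalence relation, whose classes have two elements.

Several ingredients are borrowed. Differentiation with respect to a parameter is the method of Ein, K\"uchle and Lazarsfeld \cite{ekl}. Harder--Narasimhan filtrations of graded algebras were studied by Chen \cite{ch}. The inequalities of Section 4 are in the spirit of Dyson's lemma \cite{ev}. For the fibre product of a finite morphism, a relation between $K^2-c_2$ and the intersection with the diagonal is also the starting point of \cite{dl}.

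\bigskip
Section 2 collects the facts we need on jets and correspondences. In Section 3 we produce the correspondence, and in Section 4 we prove inequalities for its iterates. Section 5 contains the proofs of the first two theorems, and Section 6 the classification and the examples.

\bigskip
\noindent{\it Notation.}
The ground field is $\C$. We denote by $S$ a smooth minimal surface of general type, by $K$ its canonical class and by $\rho(S)$ its Picard number. Numerical equivalence is written $\sim$. We put $\chi=\chi(\OO_S)$ and
$$d=K^2,\qquad \sigma=\frac{c_2-K^2}{K^2}=\frac{12\chi}{K^2}-2,$$
$$\ell(S)=\min_C KC,\qquad e(S)=\inf_{x\in C}\frac{KC}{\operatorname{mult}_xC},$$
where $C$ runs over the irreducible curves of $S$.

\section{Jets and correspondences}

In Sections 2--4 we assume that $K$ is ample.

\begin{lem}\label{sesh}
\begin{enumerate}
\item One has $e(S)\ge\sqrt{\ell(S)/10}$. If $\rho(S)=1$, then $\ell(S)\ge\sqrt d$.
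\item If $x_1,\dots,x_n$ are distinct points and $(u-1)e(S)>\sum(m_i+1)$, then $H^0(uK)\to\bigoplus\OO(uK)\otimes\OO/\mathfrak m_{x_i}^{m_i}$ is surjective.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\ell=\ell(S)$. Since $|2K|\neq\emptyset$, we have $\ell\le2d$. Let $C$ have degree $c=KC$ and a point of multiplicity $\mu\ge2$. Adjunction and the Index theorem give
$$\mu^2/2\le\mu(\mu-1)\le c^2/d+c+2\le5c^2/\ell.$$
This proves the first bound, the case $\mu=1$ being clear. If $\rho(S)=1$, then $c^2=dC^2\ge d$.

On the blow-up of the $x_i$, the divisor $(u-1)K-\sum(m_i+1)E_i$ is nef and big. So (2) follows from Kawamata--Viehweg vanishing.
\end{proof}

For a torsion free sheaf $\cE$ we set $\deg\cE=c_1(\cE)K/d$ and $\mu(\cE)=\deg\cE/\rk\cE$. The {\em slopes} of $\cE$ are those of its Harder--Narasimhan factors. We use the following facts (see \cite{hl}). Minimal slopes add under tensor product modulo torsion. A semistable sheaf stays semistable on a general curve of $|lK|$ for suitable large $l$. By Bogomolov's inequality and the Index theorem, a semistable sheaf satisfies
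\begin{equation}\label{bog}
\ch_2(\cE)\le\tfrac d2\,\rk(\cE)\,\mu(\cE)^2.
\end{equation}
Moreover $\Omega_S$ is semistable of slope $1/2$, because $S$ is K\"ahler--Einstein (see \cite{ko}).

Let $p_1,p_2$ be the projections of $S\times S$, let $\Delta$ be the diagonal, and put $K_i=p_i^*K$. The jet bundle $P_m(L)=p_{2*}(p_1^*L\otimes\OO/I_\Delta^m)$ has a filtration with quotients $S^j\Omega_S\otimes L$, $0\le j<m$. Hence, for fixed $a\in\Q$,
\begin{equation}\label{chern}
\begin{aligned}
c_1(P_m(amK))&=\big((\tfrac16+\tfrac a2)m^3+O(m^2)\big)K,\\
\ch_2(P_m(amK))&=\big(-\tfrac{\sigma}{24}+\tfrac a6+\tfrac{a^2}4\big)d\,m^4+O(m^3).
\end{aligned}
\end{equation}

Let $X$ be the blow-up of $S\times S$ along $\Delta$, with exceptional divisor $E$. Both projections $X\to S$ are smooth, and their fibres are blow-ups of $S$ at a point.

A {\em correspondence} is an irreducible surface $\Gamma\subset S\times S$, $\Gamma\ne\Delta$, which dominates both factors. Let $k$ be its degree over the second factor, $k'$ its degree over the first, and $\tilde\Gamma\subset X$ its strict transform. Its {\em fixed curve} $R_\Gamma$ is the push-forward of $E\cdot\tilde\Gamma$ to $\Delta=S$. We set
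$$\tau(\Gamma)=\frac{KR_\Gamma}{kd}=\frac{K_2E\tilde\Gamma}{kd},\qquad \delta(\Gamma)=\frac{K_1K_2\Gamma}{kd}.$$

\begin{remark}\label{degenerate}
These formulas also make sense for an irreducible surface $\Gamma$ which dominates only the second factor. In that case $\tau\le a\delta$ whenever $ae(S)\ge1$. Indeed, $K_1\tilde\Gamma$ is represented by curves in fibres of $p_1$, on which $aK_2-E$ is nef, and $K_1E=K_2E$.
\end{remark}

\begin{remark}\label{diff}
We view local sections of $H^0(L)\otimes\OO_S$ as sections $f(x,y)$ of $p_1^*L$. Suppose $f$ vanishes to order exactly $j$ along an irreducible $Z\subset S\times S$. By generic smoothness, if $Z$ dominates the first factor, then some derivative of order $j$ in $y$ does not vanish on $Z$. Likewise, if $Z$ dominates the second factor, then $f(\cdot,y)$ has multiplicity $j$ at $x$ for general $(x,y)\in Z$.
\end{remark}

\section{The kernel of the jet map}

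\begin{prop}\label{exist}
Let $0<a\le1/10$ be rational, let $n=\lceil1000/a^3\rceil$, and let $a\le t\le1$. If $e(S)>n$ and $\sigma>t+13a$, then there is a correspondence with $k<n$ and $\tau-a\delta>t$.
\end{prop}
\begin{proof}
Suppose there is no such correspondence. The integer $m$ will always be sufficiently large and divisible. By Lemma \ref{sesh} there is an exact sequence
$$0\to G_m\to H^0(amK)\otimes\OO_S\to P_m(amK)\to0.$$
For $s\ge0$, let $G_m^s$ be the largest subsheaf of $G_m$ with all slopes $\ge-sm$, and put $r_m(s)=m^{-2}\rk(G_m/G_m^s)$. Multiplication of sections gives
\begin{equation}\label{mult}
G_m^s\cdot G_{m'}^{s'}\subset G_{m+m'}^{s''},\qquad (m+m')s''=ms+m's'.
\end{equation}

\medskip
\textbf{Step 1:} \textit{As $m\to\infty$,}
\begin{equation}\label{moments}
\int_0^\infty r_m\,ds=\frac16+\frac a2+o(1),\qquad
\int_0^\infty s\,r_m\,ds\ge\frac{\sigma}{24}-\frac a6-\frac{a^2}4+o(1).
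\end{equation}

Let the factors of $G_m$ have ranks $n_i$ and slopes $-ms_i$. Since $G_m$ lies in a trivial bundle, $s_i\ge0$. The two integrals are $m^{-2}\sum n_is_i$ and $\frac12m^{-2}\sum n_is_i^2$. Now apply \eqref{chern}, and \eqref{bog} to each factor.

\medskip
\textbf{Step 2:} \textit{There is $m_0$ with the following properties. For general $y\in S$, the fibre of $G^a_{m_0}$ is a subsystem of $|m_0(aK-E_y)|$ on the blow-up of $y$ which is birational and has no fixed component. Every correspondence in the base locus of $G^a_{m_0}$ has $k<n$.}

The kernel of the surjection $H^0(\frac12amK)\otimes\OO_S\to P_{2m}(\frac12amK)$ has degree $-(\frac43+a+o(1))m^3$. Its largest subsheaf $\cE_0$ with slopes $\ge-am/2$ therefore has corank at most $5m^2/a$ in the trivial bundle. Put $\nu=am/8$. By Lemma \ref{sesh}, any $n$ points of multiplicity $\nu$ impose at least $n\nu^2/2>5m^2/a$ conditions on $H^0(\frac12amK)$. So a general fibre of $\cE_0$ has fewer than $n$ base points of multiplicity $\ge\nu$.

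Let $\cE_{i+1}$ be the saturation, in the trivial bundle, of the sheaf generated by $\cE_i$ and its first derivatives in $y$. Differentiation induces a generically surjective $\OO_S$-linear map $\cE_i\otimes T_S\to\cE_{i+1}/\cE_i$. Each step thus lowers the minimal slope by at most $1/2$, and $\cE_\nu$ has slopes $\ge-am$. Its exact order of vanishing $m'$ along $\Delta$ is at least $2m-\nu\ge m$.

Let $Z\neq\Delta$ be a subvariety of the base locus of $\cE_\nu$ which dominates both factors. By Remark \ref{diff}, $\cE_0$ vanishes to order $>\nu$ along $Z$, so $Z$ is a correspondence with $k<n$. In particular, the fixed part of a general fibre of $\cE_\nu$ is a divisor $F$ independent of $y$. Its coefficients are less than $\nu$. Every irreducible curve satisfies $C^2\ge-3KC$, so $F+3\nu K$ is nef. Hence $A=F+(am'-\frac12am)K$ is ample.

Choose $u$ sufficiently divisible that $uA$ is very ample. Divide $\cE_\nu$ by the equation of $F$, take the $u$-th power, and multiply by $H^0(uA)$. The result is a subsheaf of $G^a_{um'}$ which vanishes to order exactly $um'$ along $\Delta$ and has the required properties. We take $m_0=um'$.

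\medskip
\textbf{Step 3:} \textit{For every rational $s>t$ and all sufficiently divisible $m$, one has $G^s_m=G_m$.}

Choose $l$ large and a very general $B\in|lK|$ such that $\Omega_S$ and the factors of $G^a_{m_0}$ are semistable on $B$. Put $X_B=p_2^{-1}(B)\subset X$ and $D_s=aK_1+sK_2-E$. This class is ample on the fibres of $p_2$, since $ae(S)>1$.

We claim that $D_t$ is nef on $X_B$. Let $C\subset X_B$ be an irreducible curve dominating $B$. If $C\subset E$, then $D_tC\ge0$ because $\Omega_S|_B$ is nef. If the map $p_2^*G^a_{m_0}\to\OO_X(m_0D_0)$ does not vanish on $C$, then $D_aC\ge0$ by the bound on the slopes, and $t\ge a$.

In the remaining case $C$ lies in the base locus of this map. By Step 2, over a dense open subset of $S$ that locus is a finite union of surfaces. Hence $C\subset\tilde\Gamma\cap X_B$, where $\Gamma$ is a correspondence with $k<n$ or a surface as in Remark \ref{degenerate}. This intersection is reduced and irreducible by Bertini's theorem, so
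$$D_tC=lkd\,(a\delta+t-\tau)\ge0.$$
The claim follows.

Thus $D_s$ is ample on $X_B$ for $s>t$, and $p_{2*}\OO_{X_B}(mD_s)=G_m(smK)|_B$ is globally generated. Since $B$ is very general, it avoids the singular points of all the sheaves $G_m/G_m^s$. These quotients have slope $<-sm$ if they are nonzero, so they vanish.

\medskip
\textbf{Step 4:} \textit{For $s\ge a$ the limit $r(s)=\lim r_m(s)$ exists. For every rational $t'>t$, the function $r(s)/(t'-s)^2$ is nonincreasing on $[a,t')$.}

Fix a very general $y$ and put $L=aK-E_y$. For $s\ge a$ and $m_0\mid m$, the fibres $W^s_m\subset H^0(mL)$ of $G_m^s$ form a graded linear series. Its members are birational and have finite base loci. Let $\epsilon_m^s$ be the sum of the Samuel multiplicities of the base ideal of $W_m^s$. The image of the map given by $W^s_m$ has degree $m^2L^2-\epsilon_m^s$.

For a graded series of birational systems on a surface, $2\dim W_m/m^2$ converges, and the degree of the image divided by $m^2$ has the same limit (\cite{lm}, Theorems 2.13 and 3.5). Hence
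$$2r(s)=\lim_m\epsilon^s_m/m^2.$$

Let $\theta\in(0,1)$ be rational, put $s''=(1-\theta)s+\theta t'$, and fix a multiple $p$ of $m_0$. By \eqref{mult} and Step 3,
$$W_m^{s''}\supset(W_p^s)^{(1-\theta)m/p}\cdot H^0(\theta mL).$$
The last factor has no base points, so $\epsilon_m^{s''}/m^2\le(1-\theta)^2\epsilon_p^s/p^2$. Letting $m$ and then $p$ tend to infinity gives $r(s'')\le(1-\theta)^2r(s)$. Since $r$ is nonincreasing, this holds for real $\theta$ as well. As $1-\theta=(t'-s'')/(t'-s)$, Step 4 is proved.

\medskip
\textbf{Step 5:} \textit{Conclusion.}

On $[a,t']$, the mean of $s-a$ for the weight $(t'-s)^2$ is $(t'-a)/4$. By Step 4 its mean for the weight $r$ is no larger. The functions $r_m$ are uniformly bounded and vanish for $s>t'$. Letting $m\to\infty$ in \eqref{moments}, and then $t'\to t$, we obtain
$$\frac{\sigma}{24}-\frac a6-\frac{a^2}4\le\Big(a+\frac t4\Big)\Big(\frac16+\frac a2\Big).$$
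Thus $\sigma\le t+11a+18a^2\le t+13a$, a contradiction.
\end{proof}

\section{Inequalities for fixed curves}

To iterate a correspondence we need to treat its branches separately. Fix an algebraic closure $\F$ of $\C(S)$. A {\em sheet} is a $\C$-embedding $\alpha\colon\C(S)\to\F$. The inclusion is denoted by $o$.

Finitely many sheets can be realized as generically finite morphisms $\alpha\colon T\to S$, with $T$ a smooth projective surface and $\C(T)\subset\F$. After blowing up, for $\alpha\ne\beta$ the scheme $(\alpha,\beta)^{-1}(\Delta)$ is an effective divisor $R_{\alpha\beta}$. Put $K_\alpha=\alpha^*K$. We identify numerical classes with their pull-backs to higher models, and set
$$\ip AB=AB/K_o^2,\qquad \delta_\alpha=\ip{K_\alpha}{K_o}.$$
These numbers do not depend on $T$.

The group $\operatorname{Aut}(\F/\C)$ acts transitively on the sheets. It also acts on classes, preserving nefness, and each of its elements multiplies the pairing by a constant. The stabilizer of a sheet acts by isometries. By an {\em orbit} we mean an orbit of the stabilizer $\operatorname{Gal}(\F/\C(S))$ of $o$. Taking the image of $(\alpha,o)$ identifies the orbits other than $\{o\}$ with the correspondences. The orbit of $\Gamma$ has $k$ elements, and each of them satisfies
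$$\ip{R_{\alpha o}}{K_o}=\tau(\Gamma),\qquad\delta_\alpha=\delta(\Gamma),\qquad\ip{K_\alpha}{K_\alpha}=k'/k.$$
In this section $b$ is a positive rational number.

\begin{lem}\label{forest}
Let $\alpha_1,\dots,\alpha_n$ be distinct sheets, with $be(S)>n$. For each $j$ in a subset $J\subset\{2,\dots,n\}$ choose $p(j)<j$. Then every nef class $H$ satisfies
$$2\sum_{j\in J}\ip{R_{\alpha_j\alpha_{p(j)}}}{H}\le(1+3b)\sum_{j=1}^n\ip{K_{\alpha_j}}H.$$
\end{lem}
\begin{proof}
By continuity and homogeneity we may replace $H$ by a general very ample curve $B\subset T$. Let $I_j$ be the ideal of the graph of $\alpha_j|_B$ in $S\times B$. Let $\cF_j$ be the direct image on $B$ of $\OO(bmK_1)\otimes\OO/(I_1^m\cap\dots\cap I_j^m)$. By Lemma \ref{sesh}, $\cF_n$ is generically generated by global sections, so its degree on $B$ is nonnegative.

The cokernel of the inclusion $\cF_j\subset\cF_{j-1}\oplus\alpha_j^*P_m(bmK)|_B$ is a torsion sheaf. For $j\in J$, its length is at least that of $\OO/(I_j^m+I_{p(j)}^m)$. Over a point where $R_{\alpha_j\alpha_{p(j)}}|_B$ has order $w$, there are coordinates in which the two ideals are $(x_1,x_2)$ and $(x_1-z^w,x_2)$. The local length is then $w\sum_{i<m}(m-i)^2\ge wm^3/3$. Add up the degrees using \eqref{chern}, and let $m\to\infty$.
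\end{proof}

The right hand side of Lemma \ref{forest} is large if the classes $K_\alpha$ are far from each other. The next lemma does not have this defect.

\begin{lem}\label{orbits}
\begin{enumerate}
\item Let $\alpha,\beta$ lie in distinct orbits, of sizes $n,n'$, with $be(S)>n+n'$. Then
$$\ip{R_{\alpha\beta}}{K_o}\le2+3b(\delta_\alpha+\delta_\beta).$$
\item Let $\Gamma$ be a correspondence with $be(S)>k+1$. Then for rational $0<\nu\le1$,
$$k\nu^2\big(3\tau-\nu(1+\tau)-3b\delta\big)\le1+3b.$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) Assume $n\ge n'$. Let $\Gamma,\Gamma'$ be the images of $(\alpha,o)$ and $(\beta,o)$, and put $w=\ip{R_{\alpha\beta}}{K_o}$. For $0\le j\le m$, let $\cF_j\subset H^0(bmK)\otimes\OO_S$ consist of the sections vanishing to order $\ge m$ along $\Gamma'$ and $\ge j$ along $\Gamma$. Choose conjugates $(\alpha_i,\beta_i)$ of the pair $(\alpha,\beta)$ such that $\alpha_1,\dots,\alpha_n$ is the orbit of $\alpha$.

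The derivatives of order $j$ in $y$ of a section of $\cF_j$ vanish to order $\ge m-j$ along $\Gamma'$. Their pull-backs to $S\times T$ thus lie in the $(m-j)$-th power of the ideal of the graph of $\beta_i$. Restricting them to the graphs of the $\alpha_i$ gives an $\OO_T$-linear map
$$o^*(\cF_j/\cF_{j+1})\to\bigoplus_{i=1}^n o^*S^j\Omega_S\otimes\OO_T\big(bmK_{\alpha_i}-(m-j)R_{\alpha_i\beta_i}\big).$$
By Lemma \ref{sesh} and Remark \ref{diff}, it is generically an isomorphism. Taking determinants over a general curve of $|lK|$, we get
$$\deg(\cF_j/\cF_{j+1})\le n(j+1)\big(j/2+bm\delta_\alpha-(m-j)w\big).$$
The quotient of the trivial bundle by $\cF_0$ is filtered by the order along $\Gamma'$. The same argument bounds the degrees of its graded pieces by $n'(j+1)(j/2+bm\delta_\beta)$. Since the quotient of the trivial bundle by $\cF_m$ has nonnegative degree, in the limit
$$0\le n'(1+3b\delta_\beta)+n(1+3b\delta_\alpha-w).$$
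This proves (1).

(2) Take $\Gamma'=\Delta$. A local section of $\cF_j$ is now a section of $\OO_X(bmK_1-mE)$ vanishing to order $\ge j$ along $\tilde\Gamma$. We take its $j$-th derivative along the fibres of the smooth morphism $p_1\colon X\to S$, whose relative cotangent bundle has determinant $K_2+E$. As before, this gives
$$\deg(\cF_j/\cF_{j+1})\le k(j+1)\big(j(1+\tau)/2+bm\delta-m\tau\big).$$
The sum of these degrees for $j<\nu m$, plus $\deg P_m(bmK)$, is nonnegative. Let $m\to\infty$.
\end{proof}

The following lemma is the reason why Picard number one gives the optimal constant.

\begin{lem}\label{average}
Assume $\rho(S)=1$ and $be(S)\ge1$. Let $O$ be the orbit of a correspondence $\Gamma$. Then every nef class $H$ satisfies
$$\sum_{\alpha\in O}\ip{R_{\alpha o}}H\ge k(\tau-b\delta)\ip{K_o}H.$$
\end{lem}
\begin{proof}
Choose $T$ with $\C(T)$ Galois over $\C(S)$ and with the Galois group acting regularly. The $\Q$-divisor $\Theta=\sum_{\alpha\in O}(bK_\alpha-R_{\alpha o})$ is invariant. Hence $\Theta=o^*\Theta_0-Z$, where $Z$ is supported on curves contracted by $o$. Since $bK_1-E$ is nef on the fibres of $p_2$, the divisor $\Theta$ is nonnegative on all contracted curves. So $Z\ge0$ by the negativity lemma. As $\rho(S)=1$, intersecting with $K_o$ shows that $\Theta_0\sim k(b\delta-\tau)K$. Therefore
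$$\sum R_{\alpha o}\sim k(\tau-b\delta)K_o+b\sum K_\alpha+Z,$$
and the lemma follows.
\end{proof}

\section{From correspondences to involutions}

\begin{prop}\label{inv}
Fix $0<\eta\le1$. Consider a sequence of surfaces $S$ with $\ell(S)\to\infty$, carrying correspondences $\Gamma$ with $k,\delta,\tau$ bounded and $\tau\ge\frac12+\eta$. Assume either that $\rho(S)=1$ for all of them, or that every $\Gamma$ is the graph of an automorphism. Then all but finitely many $\Gamma$ are graphs of involutions.
\end{prop}
\begin{proof}
The words ``bounded'' and $o(1)$ refer to the sequence, and we freely discard finitely many terms. By the Index theorem, $k'\le k\delta^2$. Transposing $\Gamma$ multiplies $\tau$ and $\delta$ by $k/k'$. After transposing and splitting into finitely many subsequences, we may therefore assume that $k\le k'$ are constant. By Lemma \ref{sesh} we can choose $b=o(1)$ with $be(S)\to\infty$.

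Write $\alpha\to\beta$ if the image of $(\beta,\alpha)$ is $\Gamma$. This defines a graph on the sheets, invariant under $\operatorname{Aut}(\F/\C)$. The stabilizer of a sheet is transitive on its $k$ successors and on its $k'$ predecessors. Let $\cG$ be the connected component of $o$ in the underlying undirected graph.

For nef classes the Index theorem gives $(AB)C^2\le2(AC)(BC)$. Hence $\delta_\beta\le2\delta\,\delta_\alpha$ for adjacent vertices. So, within a fixed distance of $o$, the number of vertices and the numbers $\delta_\alpha$ are bounded. For these vertices the lemmas of Section 4 apply, and the terms involving $b$ are $o(1)$.

In Steps 1 and 2 we assume $\rho(S)=1$. For an automorphism both steps are trivial, since then $K_\alpha=K_o$ on $\cG$.

\medskip
\textbf{Step 1:} \textit{One has $k=k'$.}

If $\alpha\to\beta$, then $\ip{K_\beta}{K_\beta}=(k'/k)\ip{K_\alpha}{K_\alpha}$. Suppose $k'>k$. Then $\alpha$ and $\beta$ lie in distinct orbits. Let $\alpha$ be the end of a directed path of fixed length $n$ from $o$. By the Index theorem, $\delta_\alpha\ge(k'/k)^{n/2}$. Apply Lemma \ref{average} at the sheet $\alpha$ with $H=K_o$, and bound each term by Lemma \ref{orbits}(1). This gives $\tau\delta_\alpha\le2+o(1)$, which is false for large $n$.

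Consequently $\ip{K_\alpha}{K_\alpha}=1$ on $\cG$. The subgroup $G\subset\operatorname{Aut}(\F/\C)$ preserving $\cG$ is transitive on $\cG$ and acts by isometries. The transpose $\Gamma^t$ has the same invariants as $\Gamma$. The valency $v$ of $\cG$ is $k$ if $\Gamma^t=\Gamma$, and $2k$ otherwise.

\medskip
\textbf{Step 2:} \textit{Put $D=3/\eta$. For vertices within any fixed distance of each other, $\ip{K_\alpha}{K_\beta}\le D$.}

By transitivity we may take $\beta=o\ne\alpha$. The orbit $O$ of $\alpha$ spans a regular subgraph of $\cG$, say of valency $u$. We have $u\le v-1$, because some neighbour of $\alpha$ is closer to $o$. Let $w$ be the sum of $\ip{R_{\alpha\gamma}}{K_o}$ over the neighbours $\gamma$ of $\alpha$ in $O$. It is the same at all vertices of $O$.

Order $O$ at random. For each vertex, consider the first among itself and its $u$ neighbours in $O$; if this is a neighbour, select the edge to it. Every edge is selected with probability $2/(u+1)$. Averaging Lemma \ref{forest}, with $H=K_o$, over the orderings gives
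$$w\le\tfrac{u+1}{2}\,\delta_\alpha+o(1)\le\tfrac v2\,\delta_\alpha+o(1).$$
By Lemma \ref{orbits}(1), each remaining edge at $\alpha$ contributes at most $2+o(1)$. Lemma \ref{average}, applied at $\alpha$ to $\Gamma$ and $\Gamma^t$, now yields
$$v\tau\delta_\alpha\le\tfrac v2\,\delta_\alpha+2v+o(1).$$
Hence $\delta_\alpha\le2/\eta+o(1)$.

\medskip
\textbf{Step 3:} \textit{Fix $n$ with $2\eta(n-1)>1$. Then $\cG$ has fewer than $n$ vertices.}

Otherwise $\cG$ contains a tree with $n$ vertices, one of which is $o$. For an automorphism, Lemma \ref{forest} with $H=K_o$ gives $2(n-1)\tau\le n+o(1)$, a contradiction. For $\rho(S)=1$ we argue in the same way, after replacing $K_o$ by an almost invariant class.

Put $H^0_\alpha=K_\alpha$, and let $H^{i+1}_\alpha$ be the average of $H^i_\gamma$ over $\alpha$ and its $v$ neighbours. These classes are nef and $G$-equivariant. The number $h_i=\ip{H^i_\alpha}{H^i_\alpha}$ does not depend on $\alpha$, and for bounded $i$ it lies in $[1,D]$ by Step 2. The Index theorem gives $\ip{H^i_\alpha}{H^i_\beta}\ge h_i$ for all $\alpha,\beta$. Hence, for every edge $\alpha\beta$,
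$$h_{i+1}-h_i\ge(v+1)^{-2}\big(\ip{H^i_\alpha}{H^i_\beta}-h_i\big).$$
Fix $\lambda>1$. It follows that, for some bounded $i$, the classes $H_\alpha=H^i_\alpha$ satisfy $2\ip{H_\alpha}{H_\beta}\le(\lambda+\lambda^{-1})h_i$ on all edges. Then $\lambda H_\alpha-H_\beta$ lies in the closed positive cone, so
\begin{equation}\label{close}
\ip M{H_\beta}\le\lambda\ip M{H_\alpha}\quad\text{for every nef }M\text{ and every edge }\alpha\beta.
\end{equation}

Put $c=\ip{K_\alpha}{H_\alpha}\in[1,D]$. Since $H_\alpha$ is fixed by the stabilizer of $\alpha$, Lemma \ref{average} gives $\ip{R_{\alpha\beta}}{H_\alpha}\ge\tau c-o(1)$ for each single edge $\alpha\beta$.

As $5K$ is very ample (\cite{bpv}), $R_{\alpha\beta}$ is the difference of the nef classes $5(K_\alpha+K_\beta)$ and $5(K_\alpha+K_\beta)-R_{\alpha\beta}$. Both have product at most $10D$ with $H_\alpha$. By \eqref{close}, the edges and vertices of our tree therefore satisfy
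$$\ip{R_{\alpha\beta}}{H_o}\ge\tau c-20D(\lambda^n-1)-o(1),\qquad\ip{K_\alpha}{H_o}\le\lambda^nc.$$
Lemma \ref{forest} with $H=H_o$ gives
$$2(n-1)\big(\tau-20D(\lambda^n-1)\big)\le n\lambda^n+o(1).$$
This is false if $\lambda$ was chosen close enough to $1$.

\medskip
\textbf{Step 4:} \textit{One has $v=1$.}

The group $G$ acts on the compositum of the fields $\alpha(\C(S))$, $\alpha\in\cG$, through a group $\bar G$ of order at most $n!$. Let $T$ be a smooth equivariant model of this field on which all $\alpha\in\cG$ are morphisms. Let $Y$ be a resolution of $T/\bar G$. Since $G$ contains the stabilizer of $o$, the map $T\dashrightarrow Y$ factors as $\pi\circ o$, with $\pi\colon S\dashrightarrow Y$. The map $\pi$ contracts no curve, and $\pi\circ\alpha=\pi\circ o$ for $\alpha\in\cG$. So $\Gamma\cup\Gamma^t$ lies in the closure of the fibre product of $\pi$ with itself.

At a general point of any curve of $S$, the map $\pi$ has the form $(x_1^j,x_2)$. There the fibre product has $j-1$ branches besides $\Delta$, and each contributes $1$ to the fixed curve. Hence the ramification divisor of $\pi$ contains the fixed curve of $\Gamma\cup\Gamma^t$, which has degree $v\tau d$. For general $C\in|5K|$ we get
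$$-K_Y\pi_*C\ge5d(v\tau-1).$$
The class $\sum_{\alpha\in\cG}K_\alpha$ descends to a nef class on $T/\bar G$. Its pull-back $M$ to $Y$ satisfies $M\pi_*C=5d\sum\delta_\alpha\le5dnD$.

Suppose $v\ge2$, so that $v\tau-1\ge2\eta$. By the theorem of Miyaoka and Mori \cite{mm}, through every point of $\pi(C)$ there is a rational curve $\Lambda$ with
$$M\Lambda\le4\,\frac{M\pi_*C}{-K_Y\pi_*C}\le\frac{2nD}{\eta}.$$
Take $\Lambda$ through a general point of $Y$, lift it to $T$ and project it to $S$. We find a curve of canonical degree at most $n!\cdot2nD/\eta$, contrary to $\ell(S)\to\infty$.

Thus $v=1$, that is, $k=k'=1$ and $\Gamma=\Gamma^t$. So $\Gamma$ is the graph of a birational involution, which is biregular because $S$ is minimal.
\end{proof}

\begin{remark}\label{bounded}
Fix $a$, and let $\ell(S)\to\infty$. The correspondences given by Proposition \ref{exist} have $k,\tau,\delta$ bounded. Indeed, $k$ is bounded and $a\delta<\tau$. Lemma \ref{orbits}(2) with $\nu=1$ and $b=a/6$ gives $k(\frac32\tau-1)\le2$. Hence $\tau\le2$ and $\delta\le2/a$.
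\end{remark}

Taking $t$ close to $1/2$ in the next theorem gives the statement of the Introduction.

\begin{thm}\label{main}
Let $\frac12<t\le1$ and $\varepsilon>0$. There is $N$ such that every surface of general type with $\rho(S)=1$ and
$$N\le K^2\le\Big(\frac{12}{2+t}-\varepsilon\Big)\chi$$
has an involution whose fixed curve $R$ satisfies $KR>tK^2$.
\end{thm}
\begin{proof}
Otherwise there is a sequence of counterexamples with $K^2\to\infty$. They have $K$ ample, and $\ell(S)$ and $e(S)$ tend to infinity by Lemma \ref{sesh}. The hypothesis gives $\sigma>t+13a$ for a fixed small rational $a>0$. Proposition \ref{exist} provides correspondences with $\tau>t$. By Remark \ref{bounded} and Proposition \ref{inv}, almost all of them are graphs of involutions. These satisfy $KR=\tau K^2$, a contradiction.
\end{proof}

\begin{thm}\label{general}
There is $N$ such that every minimal surface of general type with $K^2\le\frac{22}5\chi$ and $\ell(S)>N$ has an involution whose fixed curve $R$ satisfies $KR>\frac{18}{25}K^2$.
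\end{thm}
\begin{proof}
Take a sequence of counterexamples with $\ell(S)\to\infty$. We have $\sigma\ge8/11$, so Proposition \ref{exist} applies with $t=18/25$ and $a=1/2000$. By Remark \ref{bounded} we may use Lemma \ref{orbits}(2) with $\nu=5/6$ and $b\delta=o(1)$. It gives
$$\frac{109}{216}\,k=\frac{25}{36}\Big(\frac{13}{6}\cdot\frac{18}{25}-\frac56\Big)k\le1+o(1).$$
Hence eventually $k=1$, and $\Gamma$ is the graph of a dominant rational self-map of $S$. Such a map has degree $1$, by comparison of canonical volumes, so it is an automorphism. Proposition \ref{inv} now gives a contradiction.
\end{proof}

\section{Surfaces near the Severi line}

\begin{thm}\label{class}
There is $N$ with the following property. Let $S$ be a surface of general type with $\rho(S)=1$ and $N\le K^2<4\chi+\sqrt{2K^2}-28$. Then $S$ has an involution whose quotient $\Sigma$ is one of the following:
\begin{enumerate}
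\item[(a)] the plane, and $K^2=4\chi-3\sqrt{2K^2}-8$;
\item[(b)] the quadric cone, and $K^2=4\chi-4\sqrt{K^2}-7$;
\item[(c)] a K3 surface with $j$ nodes, $0\le j\le16$, and $K^2=4\chi-16+j$;
\item[(d)] an abelian surface, and $K^2=4\chi$.
\end{enumerate}
In particular, if $\rho(S)=1$ and $K^2\ge N$, then $K^2\ge4\chi-3\sqrt{2K^2}-8$, with equality if and only if $S$ is a double plane.
\end{thm}
\begin{proof}
For $N$ large, Theorem \ref{main} with $t=3/4$ gives an involution with fixed curve $R\sim rK$, where $r>3/4$. Let $j$ be the number of its isolated fixed points. The quotient $\Sigma$ has $j$ nodes and Picard number one, and $K_\Sigma$ pulls back to $K-R\sim(1-r)K$. Put $u=K_\Sigma^2=(1-r)^2d/2$. The holomorphic Lefschetz formula $2\chi(\OO_\Sigma)-\chi=(j-KR)/4$ reads
\begin{equation}\label{lef}
K^2-4\chi=(1-r)d-8\chi(\OO_\Sigma)+j.
\end{equation}

If $r<1$, then $K_\Sigma$ is ample and $1\le u\le d/32$. Noether's inequality $u\ge2\chi(\OO_\Sigma)-6$ gives
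$$K^2-4\chi\ge\sqrt{2ud}-4u-24.$$
The right hand side increases with $u$ in this interval. So it is at least $\sqrt{2d}-28$, against the hypothesis.

If $r=1$, the minimal resolution $W$ of $\Sigma$ has $K_W\sim0$ and $\rho(W)=j+1$. Miyaoka's inequality $\frac32j\le c_2(W)$ (\cite{mi}) excludes Enriques and bielliptic surfaces. It also gives $j\le16$ for K3 surfaces and $j=0$ for abelian surfaces. We obtain (c) and (d).

If $r>1$, then $-K_\Sigma$ is ample, so $\Sigma$ is a nodal rational surface of Picard number one. By \cite{dmp} it is the plane or the quadric cone. Then $(u,j)$ is $(9,0)$ or $(8,1)$, and \eqref{lef} gives (a) and (b). The same computation shows that every smooth double plane of general type satisfies the equality in (a).
\end{proof}

We conclude with the examples showing that Theorems \ref{main} and \ref{class} are sharp. We use the Noether--Lefschetz theorem of Ravindra and Srinivas \cite{rs}: if $P$ is a normal projective threefold, $L$ is very ample and $\omega_P\otimes L$ is globally generated, then restriction identifies the class group of $P$ with that of a very general member of $|L|$. This applies to $P=\pp(1,1,1,n)$, $n\ge4$, with $L=\OO(2n)$ or $\OO(3n)$.

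\begin{ex}
A very general surface of degree $2n$ in $\pp(1,1,1,n)$ is a double plane with $\rho=1$ and $K^2=2(n-3)^2$. So the inequality of Theorem \ref{class} is attained for arbitrarily large $K^2$.
\end{ex}

\begin{ex}\label{triple}
Let $S\subset\pp(1,1,1,n)$ be the triple plane
$$w^3+A_{2n}(x)\,w+B_{3n}(x)=0,$$
with $A,B$ very general forms in $x=(x_0,x_1,x_2)$. It is smooth, its Picard group is generated by $\OO_S(1)$, and
$$K^2=3(2n-3)^2,\qquad\chi=1+\binom{2n-1}{2}+\binom{n-1}2.$$
Thus $24\chi-5K^2=72n-63>0$, and $K^2/\chi$ tends to $24/5$ from below.

An automorphism of $S$ lifts to the section ring of $\OO_S(1)$. It preserves the subring $\C[x]$, and hence the line $\C w$ of trace zero elements of degree $n$. So the induced projectivity preserves the curve $B=0$, and is therefore the identity. The automorphism is then a deck transformation of a cover of degree $3$. It follows that $S$ has no involution.
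\end{ex}

\end{document}
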